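\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hylland}{Hylland's Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fav}{\operatorname{fav}}

\title{Randomized Social Choice with Income Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With quasi-linear utilities, the VCG mechanism truthfully selects a welfare-maximizing alternative. Ma, Meir and Parkes showed that an arbitrarily small income effect leaves only dictatorships among deterministic onto mechanisms. We determine what lotteries can recover. There are $n\ge2$ agents and $m\ge3$ alternatives, and an agent's marginal utility of money may take either of two arbitrarily close values, depending on the alternative. Our main result concerns mechanisms that are truthful in expectation, ex-post individually rational and pay no subsidies. The largest fraction of the optimal welfare that they can guarantee is exactly $\max\{1/n,\,2/m\}$, even if only quasi-linear profiles are counted. Thus nothing beats the better of a random dictator and VCG on a random pair. We also prove that every unanimous truthful mechanism is a random dictatorship, whatever its payments, which extends Hylland's theorem to social choice with money. Both results are sharp. If individual rationality is required only in expectation, and unanimity only with probability $1-\varepsilon$, then a variant of VCG is exactly truthful and guarantees a $1-\varepsilon$ fraction of the optimal welfare.
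\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks how useful money is in social choice when agents have income effects and the designer may use lotteries. Without money, a deterministic, truthful and onto rule for three or more alternatives has a dictator \citep{gibbard1973,satterthwaite1975}. With money and quasi-linear utilities, the Vickrey--Clarke--Groves (VCG) mechanism maximizes welfare in dominant strategies \citep{vickrey1961,clarke1971,groves1973}, and its weighted versions are essentially the only deterministic possibilities \citep{roberts1979}.

Quasi-linearity requires a dollar to be worth the same to an agent whichever alternative is selected. This is seldom exactly true. \citet{ma2018} showed that for deterministic mechanisms it has to be exactly true. They consider, among others, the \emph{two-slope domain}, where the marginal utility of money under each alternative is either $1$ or $\rho$. For every $\rho>1$, each deterministic, truthful and onto mechanism on this domain is a dictatorship with fixed prices.

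That theorem leaves lotteries open, and there is reason to expect them to help: expected utility is linear in probability whatever its shape in money. For voting without money, the limits of lotteries were found by \citet{gibbard1977} and \citet{hylland1980}. We find them for social choice with money, $n\ge2$ agents and $m\ge3$ alternatives.

Our main result keeps two familiar properties of VCG, namely ex-post individual rationality (IR) and no subsidy. On every domain that contains a two-slope domain, the best fraction of the optimal welfare that a truthful mechanism with these properties can guarantee is exactly
\[
\max\{1/n,\ 2/m\}.
\]
The first term is achieved by a random dictator, and the second by running VCG on a random pair of alternatives. The bound does not depend on $\rho$, and it holds even when welfare is evaluated only at quasi-linear profiles. The mere possibility of a small income effect therefore lowers the optimal guarantee from $1$ to $\max\{1/n,2/m\}$.

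A second result puts no restriction on payments: a truthful mechanism that always selects a unanimous favorite is a random dictatorship. A third result shows what must be given up to escape both conclusions. A designer who reserves a small probability for a fixed alternative, and collects all payments in that event, recovers almost all of the welfare of VCG. This mechanism is exactly truthful, even for non-linear utilities with bounded stakes, but it is IR only in expectation.

The negative results rest on one observation. The lottery over alternatives is common to all agents, so it must be the gradient of every agent's indirect utility at once. This forces it to solve the ultrahyperbolic equation of \citet{john1938}. Informally, bounded solutions are signed superpositions of contests, each between two fixed lotteries. Ex-post IR forbids charging an agent when her worst alternative is selected. So a contest in which she pays under alternative $a$ must have $a$ alone on one side. If another agent pays under $b$ in the same contest, it is a contest between $a$ and $b$. We make this precise by Fourier analysis, without assuming any smoothness of the mechanism.

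Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:lvcg} gives the positive result. Section~\ref{sec:pairs} proves that money acts only on pairs of alternatives, in the sense just described. Section~\ref{sec:imp} derives the optimal welfare guarantee, and Section~\ref{sec:unan} the random dictatorship theorem. The longer proofs are in Appendix~\ref{app}.

\subsection{Related Work}

Our utility model, the two-slope domain and the IR benchmark come from \citet{ma2018}. They also identify the parallel domains, on which deterministic VCG survives. \citet{nehama2019} extends this positive side to preferences that agree with a quasi-linear utility above a threshold. \citet{kazumura2020} give a monotonicity characterization and a revenue uniqueness theorem without quasi-linearity. None of these papers bounds what lotteries can achieve in social choice.

Without money, \citet{gibbard1977} showed that truthful ordinal schemes are mixtures of rules that consult one agent and rules that involve two alternatives. The two mechanisms that attain our bound are of these two kinds. For cardinal utilities, \citet{hylland1980} showed that truthfulness and unanimity imply random dictatorship; published proofs are in \citet{dutta2007} and \citet{nandeibam2013}. We use this theorem in the last stage of Section~\ref{sec:unan}. Without unanimity, the class of truthful cardinal schemes is large and includes contests between two lotteries \citep{barbera1998,filos2014}. For unnormalized values and many agents, such schemes guarantee only a $1/m$ fraction of the optimal welfare \citep{fotakis2015}. By our main result, money then improves the guarantee by only a factor of two.

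Lotteries have been used to handle non quasi-linear preferences in other settings. \citet{baisa2017} sells probabilities of winning a single good. \citet{dughmi2012} make truthful-in-expectation mechanisms robust to agents whose utility is a concave function of value minus payment, a model without income effects. The device of linearizing utility by a lottery over two prizes, which we use in Section~\ref{sec:lvcg}, is due to \citet{roth1979}. The use of symmetric cross derivatives to study incentives goes back at least to \citet{laffont1980}; see also \citet{jehiel2008}.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the agents and $A$ the set of $m$ alternatives, with $n\ge2$ and $m\ge3$. We write $\Delta(A)$ for the lotteries over $A$, $e_a$ for a unit vector and $\one$ for an all-ones vector.

Agent $i$ maximizes expected utility. Her \emph{type} $u_i$ gives her utility $u_{i,a}(z)$ when $a$ is selected and she pays $z\in\R$. Her \emph{values} are $v_{i,a}=u_{i,a}(0)$, and her \emph{favorite} and \emph{worst} alternatives are those of largest and smallest value. A unique favorite is denoted $\fav(v_i)$. As in \citet{ma2018}, $U^0$ is the set of types for which each $u_{i,a}$ is continuous, strictly decreasing, and eventually smaller than $\min v_i$. The \emph{willingness to pay} $p_{i,a}$ solves $u_{i,a}(p_{i,a})=\min v_i$. A type is \emph{quasi-linear} if $u_{i,a}(z)=v_{i,a}-z$, and then $p_{i,a}=v_{i,a}-\min v_i$.

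A \emph{mechanism} on a domain $U\subseteq U^0$ maps each reported profile $u\in U^n$ to a probability distribution over an alternative and $n$ payments. Payments and utilities are assumed to have finite expectations. The lottery over alternatives is $q(u)\in\Delta(A)$. We consider the following properties.
\begin{itemize}\setlength\itemsep{0em}
\item \emph{Truthful}: whatever the others report, an agent maximizes her expected utility by reporting her type.
\item \emph{Ex-post IR}: a truthful agent's utility is at least $\min v_i$ with probability one. The mechanism is \emph{IR in expectation} if her expected utility is at least $\min v_i$.
\item \emph{No subsidy}: all payments are non-negative with probability one.
\item \emph{Unanimous}: if $a$ is the unique favorite of every agent, then $q_a=1$.
\end{itemize}

The \emph{welfare} of $a$ is $W_a=\sum_i p_{i,a}$. A mechanism \emph{guarantees} $\beta$ if $\sum_a q_aW_a\ge\beta\max_aW_a$ at every quasi-linear profile in its domain. At such profiles $W$ is the usual measure of welfare. Counting only these profiles makes an upper bound on $\beta$ stronger.

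\subsection{Two-Slope Domains}

A type is \emph{linear} if $u_{i,a}(z)=v_{i,a}-\alpha_{i,a}z$ with all $\alpha_{i,a}>0$.

\begin{definition}[Two-slope domain]
For $\rho>1$, the domain $L_\rho$ consists of all linear types with $v_i\in\R^A$ and $\alpha_i\in\{1,\rho\}^A$.
\end{definition}

Consider a truthful mechanism on a domain containing $L_\rho$, and write a profile in $L_\rho^n$ as $(v,\alpha)$. Our only regularity assumption is that $q(v,\alpha)$ is Borel measurable in $v$. ``Almost everywhere'' (a.e.) refers to Lebesgue measure on values.

Let $P_{i,a}$ be the expectation of agent $i$'s payment times the indicator that $a$ is selected. Her expected utility is $V_i=v_i\cdot q-\alpha_i\cdot P_i$. With the other reports fixed and suppressed, truthfulness gives
\begin{equation}\label{eq:ic}
V_i(v_i',\alpha_i')\ \ge\ V_i(v_i,\alpha_i)+(v_i'-v_i)\cdot q(v_i,\alpha_i)-(\alpha_i'-\alpha_i)\cdot P_i(v_i,\alpha_i).
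\end{equation}
Hence $V_i$ is convex in $v_i$, with $q$ as a subgradient. In particular $q=\nabla_{v_i}V_i$ for almost every $v_i$, the probability $q_a$ is non-decreasing in $v_{i,a}$, and
\begin{equation}\label{eq:env}
\bar V_i(v_i,\alpha_i):=V_i(v_i,\alpha_i)-V_i(0,\alpha_i)=\int_0^1v_i\cdot q(tv_i,\alpha_i)\,dt .
\end{equation}
The types $(\rho v_i,\rho\one)$ and $(v_i,\one)$ rank lotteries identically. Therefore
\begin{equation}\label{eq:scale}
V_i(\rho v_i,\rho\one)=\rho V_i(v_i,\one),\qquad\text{and}\qquad q(\rho v_i,\rho\one)=q(v_i,\one)\quad\text{a.e.}
\end{equation}

The first lemma says that a slope matters only where the agent pays.

\begin{lemma}\label{lem:slope}
Let $\alpha$ and $\alpha'$ differ only in coordinate $(i,c)$. If $P_{i,c}=0$ a.e.\ on an open set $\Omega$ of value profiles, under both $\alpha$ and $\alpha'$, then $q(\cdot,\alpha)=q(\cdot,\alpha')$ a.e.\ on $\Omega$.
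\end{lemma}

\begin{proof}
Apply \eqref{eq:ic} with $v_i'=v_i$ in both directions. This gives $V_i(\cdot,\alpha)=V_i(\cdot,\alpha')$ a.e.\ on $\Omega$. Both functions are convex in $v_i$, so their gradients in $v_i$ agree a.e.\ on $\Omega$.
\end{proof}

For $x\in\R^A$, let $\partial_{i,x}$ be the derivative in $v_i$ in direction $x$, in the sense of distributions, and let $\partial_{i,a}=\partial_{i,e_a}$. Call a bounded measurable map $F:(\R^A)^n\to\R^A$ \emph{curl-free} if
\begin{equation}\label{eq:curl}
\partial_{i,x}(F\cdot y)=\partial_{i,y}(F\cdot x)\qquad\text{for all }i\in N\text{ and }x,y\in\R^A .
\end{equation}
Each $q(\cdot,\alpha)$ is curl-free, because it is a gradient in every $v_i$.

\begin{lemma}\label{lem:john}
Every coordinate $f$ of a curl-free map solves \emph{John's equation}:
\begin{equation}\label{eq:john}
\partial_{i,x}\partial_{j,y}f=\partial_{i,y}\partial_{j,x}f\qquad\text{for all }i,j\in N\text{ and }x,y\in\R^A .
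\end{equation}
\end{lemma}

\begin{proof}
Three uses of \eqref{eq:curl} give $\partial_{i,x}\partial_{j,y}F_a=\partial_{i,x}\partial_{j,a}(F\cdot y)=\partial_{i,y}\partial_{j,a}(F\cdot x)=\partial_{i,y}\partial_{j,x}F_a$.
\end{proof}

We will need to evaluate a.e.\ identities at profiles with ties. For this we break ties by small noise. Let $Z_1,\dots,Z_n$ be independent standard Gaussian vectors in $\R^A$.

\begin{lemma}\label{lem:reg}
The iterated limit
\[
q^*(v,\alpha)=\lim_{\eta_1\downarrow0}\cdots\lim_{\eta_n\downarrow0}\E\,q(v_1+\eta_1Z_1,\dots,v_n+\eta_nZ_n,\alpha)
\]
exists at every profile in $L_\rho^n$, and $q^*=q$ a.e. If the mechanism is ex-post IR and satisfies no subsidy, then at every profile:
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] $q^*$ does not depend on $\alpha_{i,c}$ when $v_{i,c}=\min v_i$;
\item[(b)] $q^*$ is unchanged when agent $i$'s type $(v_i,\one)$ is replaced by $(\rho v_i,\rho\one)$.
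\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:reg}.

\section{The Lottery VCG Mechanism}\label{sec:lvcg}

We begin with the positive result. Income effects break VCG because the cost of a payment depends on the selected alternative. Lotteries let the designer collect all payments under one alternative, in an event whose probability no agent can influence.

\begin{definition}[Lottery VCG]
Fix $\varepsilon\in(0,1)$, $a_0\in A$ and $H>0$. From the reports compute
\[
\kappa_i=\frac{u_{i,a_0}(0)-u_{i,a_0}(H)}{H},\qquad \tilde p_{i,a}=\frac{v_{i,a}-\min v_i}{\kappa_i}.
\]
Let $a^*$ maximize $\sum_i\tilde p_{i,a}$, and let $\tau_i=\max_a\sum_{j\ne i}\tilde p_{j,a}-\sum_{j\ne i}\tilde p_{j,a^*}$.
\begin{itemize}\setlength\itemsep{0em}
\item With probability $1-\varepsilon$, select $a^*$ and charge nothing.
\item With probability $\varepsilon$, select $a_0$. In this event agent $i$ pays $H$ with conditional probability $(1-\varepsilon)\tau_i/(\varepsilon H)$, and otherwise pays nothing.
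\end{itemize}
On the domain of linear types, agent $i$ instead pays $(1-\varepsilon)\tau_i/\varepsilon$ for sure in the second event.
\end{definition}

Let $U_{\varepsilon,H}$ be the set of types in $U^0$ with $\max v_i-\min v_i\le\varepsilon\,(u_{i,a_0}(0)-u_{i,a_0}(H))$. This bounds the stakes relative to the cost of paying $H$, and places no other condition on the shape of utility. For example, any type that is concave in money belongs to $U_{\varepsilon,H}$ for all large $H$.

\begin{theorem}\label{thm:pos}
On $U_{\varepsilon,H}$, and on the domain of all linear types, lottery VCG is truthful and IR in expectation, and satisfies no subsidy. It guarantees $1-\varepsilon$, and it selects a unanimous favorite with probability at least $1-\varepsilon$.
\end{theorem}

\begin{proof}
As for the usual VCG payments, $0\le\tau_i\le\tilde p_{i,a^*}$ in terms of the reports. On $U_{\varepsilon,H}$ we have $\tilde p_{i,a}\le\varepsilon H$, so the conditional probabilities are well defined. Whatever agent $i$ reports, her expected utility is
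\[
(1-\varepsilon)v_{i,a^*}+\varepsilon v_{i,a_0}-(1-\varepsilon)\kappa_i\tau_i
=(1-\varepsilon)\min v_i+\varepsilon v_{i,a_0}+(1-\varepsilon)\kappa_i\,(\tilde p_{i,a^*}-\tau_i),
\]
where $v_i$, $\kappa_i$ and $\tilde p_i$ now come from her true type. The last bracket is her utility in VCG with values $\tilde p$. Truthful reporting maximizes it and makes it non-negative. Finally, $a^*$ is the unanimous favorite if there is one, and $\tilde p=p$ at quasi-linear profiles.
\end{proof}

The mechanism also performs well away from quasi-linear profiles. If all marginal utilities of money lie in $[1,\rho]$, then $\tilde p_{i,a}$ and $p_{i,a}$ are within a factor $\rho$ of each other. The expected welfare is then at least $(1-\varepsilon)\rho^{-2}\max_aW_a$.

Lottery VCG has two drawbacks. It sometimes overrules a unanimous favorite, and it sometimes charges an agent more than her willingness to pay. The rest of the paper shows that neither can be removed.

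\section{Money Acts on Pairs}\label{sec:pairs}

For a function $g$ of the profile, let $D_{i,a}g$ be its value at $\alpha_{i,a}=\rho$ minus its value at $\alpha_{i,a}=1$. Thus $D_{i,a}q$ is the effect of making it more costly for agent $i$ to pay for $a$. The second difference $D_{i,a}D_{j,b}\,q$ measures how this effect interacts with agent $j$'s cost of paying for $b$.

\begin{theorem}[Pairwise interaction]\label{thm:pair}
Let a mechanism on a domain containing $L_\rho$ be truthful and ex-post IR, and satisfy no subsidy. For agents $i\ne j$ and alternatives $a\ne b$,
\[
D_{i,a}D_{j,b}\,q=f\cdot(e_a-e_b)\quad\text{a.e.},
\]
where the scalar $f$ depends only on the differences $(v_{l,a}-v_{l,b})_{l\in N}$ and the slopes $(\alpha_{l,a},\alpha_{l,b})_{l\in N}$.
\end{theorem}

In words, competition between two agents who pay for different alternatives can move probability only between those two alternatives. The amount moved does not depend on anything that concerns a third alternative.

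The proof uses the Fourier transform of tempered distributions, with $\xi_l\in\R^A$ dual to $v_l$. Define
\begin{align*}
K_a&=\{h\in\R^A: h_c>h_a\text{ for all }c\ne a\},\\
\Xi_a&=\{\xi\in\R^A:\ \xi\cdot\one=0,\text{ and the }\xi_c\text{ with }c\ne a\text{ are all }\ge0\text{ or all }\le0\}.
\end{align*}
The open convex cone $K_a$ contains the value vectors whose unique worst alternative is $a$. If $\xi\notin\Xi_a$, then $\xi\cdot h$ takes both signs on $K_a$, and so it vanishes somewhere in $K_a$.

\begin{lemma}\label{lem:supp}
Let $f$ be a bounded solution of John's equation that vanishes a.e.\ on $\{v_i\in K_a\}$. Then $\supp\hat f\subseteq\{\xi_j\in\Xi_a\}$ for every $j\ne i$.
\end{lemma}

\begin{proof}
Let $\tilde f$ be the Fourier transform of $f$ in $v_j$ alone, with dual variable $\xi$. It still vanishes on $\{v_i\in K_a\}$. Take $\xi^0\notin\Xi_a$. Choose $h_0\in K_a$ with $\xi^0\cdot h_0=0$, and $y$ with $\xi^0\cdot y\ne0$. On a small ball $B$ around $\xi^0$, the vector
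\[
h(\xi)=h_0-\frac{\xi\cdot h_0}{\xi\cdot y}\,y
\]
is smooth in $\xi$ and stays in a compact subset of $K_a$. Equation \eqref{eq:john} transforms into $(\xi\cdot y)\,\partial_{i,h_0}\tilde f=(\xi\cdot h_0)\,\partial_{i,y}\tilde f$. Hence $h(\xi)\cdot\nabla_{v_i}\tilde f=0$ on $\{\xi\in B\}$.

Let $\psi$ be a test function with compact support in $\{\xi\in B\}$. Obtain $\psi_t$ from $\psi$ by replacing the argument $v_i$ with $v_i-t\,h(\xi)$. By the last equation, $\langle\tilde f,\psi_t\rangle$ does not depend on $t$. For large $t$ the support of $\psi_t$ lies in $\{v_i\in K_a\}$, so this number is zero. Thus $\tilde f$ vanishes on $\{\xi\in B\}$, and so does $\hat f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Fix the remaining slopes and put $F=D_{i,a}D_{j,b}\,q$. This map is curl-free, and its coordinates sum to zero. By ex-post IR and no subsidy, an agent pays nothing when her worst alternative is selected. Lemma~\ref{lem:slope} then shows that $F=0$ a.e.\ on $\{v_i\in K_a\}$ and on $\{v_j\in K_b\}$.

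Fix $c\notin\{a,b\}$. We claim that
\begin{equation}\label{eq:spec}
\supp\hat F\subseteq\{\xi_j=0\}\cup\{\xi_{i,c}=0\}.
\end{equation}
On $\supp\hat F$, Lemma~\ref{lem:supp} gives $\xi_j\in\Xi_a$ and $\xi_i\in\Xi_b$. John's equation gives $(\xi_i\cdot x)(\xi_j\cdot y)=(\xi_i\cdot y)(\xi_j\cdot x)$ there, for all $x,y$. So if $\xi_j\ne0$, then $\xi_i$ is a real multiple of $\xi_j$ and lies in $\Xi_a\cap\Xi_b$. If $\xi_{i,c}$ were non-zero, all coordinates of $\xi_i$ would weakly share its sign. They could not then sum to zero. This proves \eqref{eq:spec}.

Take $h\in K_b$ and $s\in\R$. Let $T_1$ be the difference operator for adding $h$ to $v_j$, and $T_2$ the one for adding $s$ to $v_{i,c}$. The Fourier multiplier of $T_1T_2$ is $(e^{\mathrm i\,\xi_j\cdot h}-1)(e^{\mathrm i\,s\xi_{i,c}}-1)$, which vanishes on $\supp\hat F$ by \eqref{eq:spec}. The distribution $\hat F$ has some finite order $r$. It is therefore annihilated by any smooth function that vanishes on its support together with all derivatives up to order $r$ \citep[Theorem~2.3.3, applied after a cutoff]{hormander1990}. Hence $T_1^{r+1}T_2^{r+1}F=0$.

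A bounded polynomial sequence is constant. So for a bounded function $G$, the identity $T_k^{r+1}G=0$ implies $T_kG=0$. Using this twice gives $T_1T_2F=0$. Thus $T_2F$ is unchanged when $h$ is added to $v_j$. It vanishes on $\{v_j\in K_b\}$, and every $v_j$ enters $K_b$ after $h$ is added often enough. Therefore $T_2F=0$ for every $s$, that is, $\partial_{i,c}F=0$.

Now \eqref{eq:curl} gives $\partial_{i,x}F_c=\partial_{i,c}(F\cdot x)=0$ for all $x$. So $F_c$ does not depend on $v_i$. It vanishes on $\{v_i\in K_a\}$, and hence $F_c=0$. As $c$ was arbitrary, $F=f\cdot(e_a-e_b)$ with $f=F_a$. For each agent $l$, \eqref{eq:curl} gives $\partial_{l,c}f=\partial_{l,a}F_c=0$ for $c\notin\{a,b\}$, and $(\partial_{l,a}+\partial_{l,b})f=\partial_{l,a}(F_a+F_b)=0$. Thus $f$ depends on values only through the stated differences.

It remains to treat the slopes. For $c\notin\{a,b\}$, the vector $D_{l,c}D_{i,a}D_{j,b}\,q$ is a multiple of $e_a-e_b$. By what we have proved, it is also a multiple of $e_c-e_a$ if $l\ne i$, and of $e_c-e_b$ if $l\ne j$. At least one case applies, so it is zero.
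\end{proof}

\section{Impossibility Results}\label{sec:imp}

We can now determine the optimal welfare guarantee.

\begin{theorem}[Optimal guarantee]\label{thm:main}
Let $\rho>1$ and $L_\rho\subseteq U\subseteq U^0$. Among the mechanisms on $U$ that are truthful and ex-post IR and satisfy no subsidy, the largest possible guarantee is exactly
\[
\max\{1/n,\ 2/m\}.
\]
\end{theorem}

Two simple mechanisms attain the bound, and both have the three properties on all of $U^0$. The first lets a uniformly random agent select a favorite free of charge. Its expected welfare at a quasi-linear profile is at least $\frac1n\sum_i\max_ap_{i,a}\ge\frac1n\max_aW_a$.

The second draws a uniformly random pair $\{a,b\}$. An agent who prefers $a$ bids the payment $z$ with $u_{i,a}(z)=v_{i,b}$, and symmetrically for $b$. The side with the larger total bid wins, and each agent on that side pays the least bid with which it would still have won or tied. This is the generalized VCG mechanism of \citet{ma2018} for two alternatives. At a quasi-linear profile it selects the better member of the pair, and the pair contains a given optimal alternative with probability $2/m$.

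The upper bound is proved in Appendix~\ref{app:main}. In outline, we give each agent at most two alternatives that only she values. Dividing her values by $\rho$ has the same effect as raising her slopes on these alternatives. Theorem~\ref{thm:pair} then writes the lottery as a sum of one-agent terms and pairwise contests. Averaging over a common change of scale makes the one-agent terms constant. An agent with overwhelming stakes must obtain her favorite with probability about $\beta$. An agent with negligible stakes must still leave each of her alternatives with non-negative probability. When we add these inequalities over two arrangements of the favorites, the contests cancel, and $\min\{m,2n\}\,\beta\le2$ remains.

\paragraph{On the Tightness of the Assumptions}
Each assumption is needed. If $\rho=1$, VCG guarantees $1$. If IR is required only in expectation, Theorem~\ref{thm:pos} gives $1-\varepsilon$ on $L_\rho$. The same guarantee is possible on $L_\rho$ with ex-post IR if subsidies are allowed. To see this, modify lottery VCG so that in the event of probability $\varepsilon$ agent $i$ \emph{receives} $\frac{1-\varepsilon}{\varepsilon}\sum_{j\ne i}\tilde p_{j,a^*}$. This changes her expected utility by a term that does not depend on her report, and no one ever pays.

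\subsection{Dropping IR and No Subsidy}\label{sec:unan}

The next theorem allows arbitrary payments, including large fines, subsidies and side bets on the outcome. It asks instead that a unanimous favorite be selected.

\begin{theorem}[Random dictatorship]\label{thm:rd}
Let $\rho>1$ and $L_\rho\subseteq U\subseteq U^0$. For every truthful and unanimous mechanism on $U$, there are weights $\lambda_i\ge0$ with sum one such that
\begin{equation}\label{eq:rd}
q=\sum_{i\in N}\lambda_i\,e_{\fav(v_i)}
\end{equation}
at every profile in $L_\rho^n$ at which all favorites are unique. If the mechanism is also IR in expectation and satisfies no subsidy, then \eqref{eq:rd} holds at every profile in $U^n$ at which all favorites are unique.
\end{theorem}

The proof is in Appendix~\ref{app:rd}. John's equation first upgrades unanimity to the statement that an alternative which everyone ranks below another is almost never selected. When only two alternatives remain, the mechanism uses the same rule for every pair. This rule cannot depend on the slope of a third alternative, under which nobody pays. Since every alternative is the third one for some pair, the rule depends on no slope at all, and so it ignores the strength of preferences. A second use of John's equation extends this to all profiles. At that point payments play no role, and Hylland's theorem applies.

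\section{Conclusions}

Lotteries can restore almost all of the efficiency of VCG under income effects, but only at two specific costs. The designer must sometimes overrule a unanimous favorite, and must sometimes either overcharge an agent or pay a subsidy. A designer who refuses the first cost is left with random dictatorship. One who refuses the second can guarantee exactly $\max\{1/n,2/m\}$ of the optimal welfare, however small the income effect.

Several questions remain. Like Roberts' theorem, our negative results use unbounded values, while for non-linear utilities our positive result needs bounded stakes. The negative results also use the whole two-slope domain, whereas the deterministic theorem of \citet{ma2018} with IR and no subsidy needs only one non-parallel type per agent. Finally, Theorem~\ref{thm:pair} is not a full classification of truthful mechanisms. Such a classification would have to include all truthful cardinal schemes without money.

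\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

Put $q^{n+1}=q$. For $i=n,\dots,1$ we show that
\[
q^i(v,\alpha)=\lim_{\eta\downarrow0}\E\,q^{i+1}(v_i+\eta Z_i,v_{-i},\alpha)
\]
exists everywhere. By dominated convergence, $q^1$ is then the iterated limit $q^*$.

The Borel map $q^{i+1}$ is obtained from $q$ by averaging over the values of agents $j>i$ and taking pointwise limits. By \eqref{eq:env} and dominated convergence, the same operations turn $\bar V_i$ into a function $V^\circ$. They preserve linear inequalities. So $V^\circ$ is convex in $v_i$, with $q^{i+1}$ as a subgradient.

Fix the profile, and let $G$ be the subdifferential of $V^\circ$ in $v_i$. For almost every $\zeta\in\R^A$, the function $g\mapsto\zeta\cdot g$ has a unique maximizer $g(\zeta)$ on $G$. Every limit point of $q^{i+1}(v_i+\eta\zeta)$ as $\eta\downarrow0$ lies in $G$. It maximizes $\zeta\cdot g$ there, because subgradients are monotone. Hence $q^{i+1}(v_i+\eta\zeta)\to g(\zeta)$, and
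\[
q^i=\E\,g(Z_i).
\]
This is the Steiner point of $G$, and it depends on $G$ alone. For almost every $v_i$ the set $G$ is a single point, so $q^i=q^{i+1}$ a.e. Thus $q^*=q$ a.e.

Now assume ex-post IR and no subsidy. An agent with $v_i=0$ pays nothing, so $\bar V_i=V_i$. Also $0\le P_{i,c}\le v_{i,c}-\min v_i$. Let $\alpha_i$ and $\alpha_i'$ differ only at $c$. Inequality \eqref{eq:ic} gives the following bound for $V_i$ and $q$, and hence for $V^\circ$ and $q^{i+1}$:
\begin{equation}\label{eq:approx}
V^\circ(v_i',\alpha_i')\ge V^\circ(v_i,\alpha_i)+(v_i'-v_i)\cdot q^{i+1}(v_i,\alpha_i)-\rho\,(v_{i,c}-\min v_i).
\end{equation}
The same holds with $\alpha_i$ and $\alpha_i'$ exchanged.

Suppose $v_{i,c}=\min v_i$, and let $G$ and $G'$ be the subdifferentials at $v_i$ under $\alpha_i$ and $\alpha_i'$. Taking $v_i'=v_i$ shows that $V^\circ(v_i,\alpha_i)=V^\circ(v_i,\alpha_i')$. Next apply \eqref{eq:approx} at $v_i+\eta\zeta$ and let $\eta\downarrow0$. The last term vanishes in the limit, so $g(\zeta)\in G'$ for almost every $\zeta$. The support function of $G$ is therefore at most that of $G'$. By symmetry $G=G'$, which proves (a) for $q^i$.

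By \eqref{eq:scale}, $V^\circ(\rho v_i,\rho\one)=\rho V^\circ(v_i,\one)$. The two subdifferentials again coincide, which proves (b) for $q^i$. Both identities hold for all types of the other agents. They therefore survive the remaining averages and limits, and hold for $q^*$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Only the upper bound remains. Suppose that the mechanism guarantees $\beta$. Welfare is Lipschitz in $v$ at quasi-linear profiles, so $q^*$ also guarantees $\beta$. Moreover, the conclusion of Theorem~\ref{thm:pair} holds for $q^*$ at \emph{every} profile. Indeed, a Gaussian average of a function of the differences $v_{l,a}-v_{l,b}$ is again such a function, and so is a pointwise limit of these averages.

Let $\mu=\min\{m,2n\}$. Choose a set $O$ of $\mu$ alternatives. Give each $c\in O$ an \emph{owner} $o(c)\in N$, so that each agent $i$ owns a set $O_i$ of at most two alternatives. For $x\in\Z^O$, let $v(x)$ be the profile with $v_{i,c}=\rho^{x_c}$ for $c\in O_i$ and $v_{i,c}=0$ otherwise. Since $m\ge3$, every agent's smallest value is zero. Put $Q(x)=q^*(v(x),\one)$.

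Below, $(c,d)$ ranges over ordered pairs in $O$ with different owners, and $\sum_d$ is the sum over such pairs with $c$ fixed.

\medskip\noindent\emph{Step 1: Separating the pairwise contests.}
For integers $s,t$, consider the quasi-linear profile in which $o(c)$ has values $\rho^se_c$, agent $o(d)$ has values $\rho^te_d$, and all other values are zero. Let $B_{cd}(s,t)$ be $\frac12(q^*_c-q^*_d)$ at this profile. These functions are bounded, and $B_{cd}(s,t)=-B_{dc}(t,s)$. Define
\[
R(x)=Q(x)-\sum_{(c,d)}B_{cd}(x_c,x_d)\,e_c .
\]
Let $S_i$ be the difference operator for subtracting $1$ from all $x_c$ with $c\in O_i$. We claim that
\begin{equation}\label{eq:add}
S_iS_jR=0\qquad\text{for }i\ne j .
\end{equation}

By Lemma~\ref{lem:reg}(b), dividing $v_i$ by $\rho$ has the same effect on $q^*$ as raising all of agent $i$'s slopes to $\rho$. By Lemma~\ref{lem:reg}(a), only her slopes on $O_i$ matter. Raise these one at a time, and do the same for $j$. This writes $S_iS_jQ(x)$ as a sum of terms $D_{i,c}D_{j,d}\,q^*$, one for each $c\in O_i$ and $d\in O_j$. Each term is evaluated at $v(x)$, possibly with some slopes on alternatives other than $c$ and $d$ already raised.

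By Theorem~\ref{thm:pair}, such a term equals $f\cdot(e_c-e_d)$. The number $f$ does not change if we reset those other slopes to $1$, and set all values except $v_{i,c}$ and $v_{j,d}$ to zero. This is the profile that defines $B_{cd}(x_c,x_d)$. Applying Lemma~\ref{lem:reg} there in the same way gives $f=S_iS_jB_{cd}(x_c,x_d)$. Hence
\[
S_iS_jQ(x)=\sum_{c\in O_i,\ d\in O_j}S_iS_jB_{cd}(x_c,x_d)\,(e_c-e_d).
\]
By the antisymmetry of $B$, this is exactly $S_iS_j$ applied to the sum in the definition of $R$. This proves \eqref{eq:add}.

\medskip\noindent\emph{Step 2: Averaging over a common scale.}
Let $\Lambda$ be a Banach limit, that is, a positive, shift-invariant linear functional on bounded sequences that extends the ordinary limit. We write $\Lambda_T$ when it is applied in the variable $T=1,2,\dots$. Define
\[
\bar B_{cd}(s)=\Lambda_TB_{cd}(T+s,T),\qquad B^\pm_{cd}=\Lambda_s\bar B_{cd}(\pm s).
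\]
Antisymmetry and shift invariance give $\bar B_{cd}(s)=-\bar B_{dc}(-s)$. So $B^+_{cd}=-B^-_{dc}$, and
\begin{equation}\label{eq:cancel}
\sum_{(c,d)}\big(B^+_{cd}+B^-_{cd}\big)=0 .
\end{equation}

Fix $\ell\in\Z^O$. For $t\in\Z^N$, let $\ell+t$ denote the vector with coordinates $\ell_c+t_{o(c)}$. By \eqref{eq:add}, $R(\ell+t)$ is a sum of bounded functions, each depending on a single $t_i$. Therefore the vector $\gamma=\Lambda_TR(\ell+t+T\one)$ does not depend on $t$. The lottery $\bar Q(t)=\Lambda_TQ(\ell+t+T\one)$ satisfies
\[
\bar Q_c(t)=\gamma_c+\sum_d\bar B_{cd}\big(\ell_c+t_{o(c)}-\ell_d-t_{o(d)}\big)\qquad\text{for }c\in O .
\]
When we sum over $c\in O$, the terms $\bar B$ cancel, so $\sum_{c\in O}\gamma_c\le1$. Sending the scale of the owner of $c$ up or down gives
\begin{equation}\label{eq:ends}
\Lambda_s\,\bar Q_c(\pm s\,e_{o(c)})=\gamma_c+\sum_dB^\pm_{cd}.
\end{equation}
The vector $\gamma$ depends on $\ell$, but the numbers $B^\pm_{cd}$ do not.

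\medskip\noindent\emph{Step 3: Adding the inequalities.}
Partition $O$ into $X_1$ and $X_2$ so that no agent owns two alternatives in the same part. Fix a positive integer $g$. For $k=1,2$, let $\ell^k$ equal $0$ on $X_k$ and $-g$ on the other part, and let $\gamma^k$ be the corresponding vector from Step~2.

Let $c\in X_k$, and consider $x=\ell^k+s\,e_{o(c)}+T\one$. The welfare of $c$ is $\rho^{T+s}$. Every other alternative has welfare at most $\rho^{T+s}\max\{\rho^{-g},\rho^{-s}\}$. The guarantee therefore forces $Q_c(x)\ge\beta-\max\{\rho^{-g},\rho^{-s}\}$. By \eqref{eq:ends},
\[
\gamma^k_c+\sum_dB^+_{cd}\ \ge\ \beta-\rho^{-g}\qquad\text{for }c\in X_k .
\]
Probabilities are non-negative, so \eqref{eq:ends} also gives
\[
\gamma^k_c+\sum_dB^-_{cd}\ \ge\ 0\qquad\text{for }c\in O\setminus X_k .
\]
Add all of these inequalities for $k=1$ and $k=2$. Each $c\in O$ occurs once with $B^+$ and once with $B^-$, so those terms cancel by \eqref{eq:cancel}. We obtain
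\[
\mu\,(\beta-\rho^{-g})\le\sum_{c\in O}(\gamma^1_c+\gamma^2_c)\le2 .
\]
Letting $g\to\infty$ gives $\beta\le2/\mu=\max\{1/n,2/m\}$. \qed

\subsection{Proof of Theorem~\ref{thm:rd}}\label{app:rd}

We use the following result of \citet{hylland1980}; see \citet{dutta2007} and \citet{nandeibam2013} for proofs.\footnote{It is often stated for utility vectors normalized to have range $[0,1]$. The form here follows by replacing one agent's vector at a time. A positive affine transformation does not change her preferences over lotteries, so it determines her indirect utility, whose gradient is the lottery.}

\begin{hylland}
Let $m\ge3$. Let $g:(\R^A)^n\to\Delta(A)$ be unanimous and satisfy $v_i\cdot g(v)\ge v_i\cdot g(v_i',v_{-i})$ for all $i$, $v$ and $v_i'$. Then there are weights $\lambda_i\ge0$ with sum one such that $g(v)=\sum_i\lambda_ie_{\fav(v_i)}$ whenever all favorites are unique.
\end{hylland}

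For $x\in\R^A$, write $v\oplus x=(v_1+x,\dots,v_n+x)$ and $\partial_x=\sum_i\partial_{i,x}$.

A \emph{grouping} $\pi$ is a partition of $A$ into groups, each with a designated \emph{leader}. Let $\Omega_\pi$ be the set of value profiles at which every agent strictly prefers each leader to the other members of its group. This set is open and convex. It is preserved when one agent's values are multiplied by a positive number, or when a constant is added to her values on one group. For distinct leaders $a$ and $b$, let $\pi[a,b]$ be the grouping that merges their groups under the leader $a$.

The following lemma drives two inductions on the number of groups.

\begin{lemma}\label{lem:merge}
Let $a\ne b$ be leaders of $\pi$. Let $f\ge0$ be a locally bounded Borel solution of John's equation that vanishes a.e.\ on $\Omega_{\pi[a,b]}\cup\Omega_{\pi[b,a]}$. Suppose there is $y\in\R^A$ with $y_a=y_b=0$ such that $\Omega_\pi\oplus ty\subseteq\Omega_\pi$ for $t\ge0$, and $f(\cdot\oplus ty)\to0$ in $L^1_{\mathrm{loc}}(\Omega_\pi)$ as $t\to\infty$. Then $f=0$ a.e.\ on $\Omega_\pi$.
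\end{lemma}

\begin{proof}
After a change on a null set, $f$ vanishes everywhere on the two merged regions. Let $x$ be the indicator vector of the group of $b$, and put $w_i=v_{i,a}-v_{i,b}$. For $v\in\Omega_\pi$, the profile $v\oplus sx$ lies in $\Omega_{\pi[a,b]}$ when $s<\min_iw_i$, and in $\Omega_{\pi[b,a]}$ when $s>\max_iw_i$. So
\[
I(v):=\int_\R f(v\oplus sx)\,ds=\int_{\min_iw_i}^{\max_iw_i}f(v\oplus sx)\,ds
\]
is locally bounded on $\Omega_\pi$.

Summing \eqref{eq:john} over $i$ gives $\partial_y\partial_{j,x}f=\partial_x\partial_{j,y}f$. For a test function $\psi$ on $\Omega_\pi$, it follows that
\[
\langle\partial_y\partial_{j,x}I,\psi\rangle=\int_\R\frac{d}{ds}\big\langle(\partial_{j,y}f)(\cdot\oplus sx),\psi\big\rangle\,ds=0,
\]
because the bracket vanishes for large $|s|$. Hence $\langle(\partial_{j,x}I)(\cdot\oplus ty),\psi\rangle$ is constant for $t\ge0$. The shift by $ty$ does not change $w$, so the hypothesis gives $I(\cdot\oplus ty)\to0$ in $L^1_{\mathrm{loc}}(\Omega_\pi)$. The constant is therefore zero, and $\partial_{j,x}I=0$ on $\Omega_\pi$ for every $j$.

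Thus, up to a null set, $I$ is unchanged when each agent adds her own multiple of $x$ to her values. Such shifts move $w$ freely. When $w\in(0,\eta)^n$, the interval of integration has length at most $\eta$, and so $I=O(\eta)$ locally uniformly in the remaining coordinates. Letting $\eta\downarrow0$ gives $I=0$ a.e. Since $f\ge0$, the lemma follows.
\end{proof}

We also need one identity. Fix $\alpha$, distinct alternatives $a$ and $c$, and a smooth, compactly supported probability density $\psi$ on value profiles. Put $J(s,t)=\int q\big(v\oplus(se_a+te_c)\big)\psi(v)\,dv$. This map is smooth, and \eqref{eq:curl} gives $\partial J_c/\partial s=\partial J_a/\partial t$. Integrating over a rectangle gives
\begin{equation}\label{eq:rect}
\int_{t_0}^{t_1}\big(J_c(S,t)-J_c(0,t)\big)\,dt=\int_0^S\big(J_a(s,t_1)-J_a(s,t_0)\big)\,ds .
\end{equation}

\medskip\noindent\emph{Step 1: If $c$ is not a leader of $\pi$, then $q_c=0$ a.e.\ on $\Omega_\pi$.}
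Fix $\alpha$, and take $a\ne c$ in \eqref{eq:rect}. Choose $S$ so large that $a$ is the unanimous favorite on $\supp\psi\oplus Se_a$. Then $J_c(S,t)=0$ for all $t\le0$, and \eqref{eq:rect} gives $\int_{-\infty}^0J_c(0,t)\,dt\le S$. The integrand is non-negative and non-decreasing in $t$, so it tends to zero as $t\to-\infty$. Hence $q_c(\cdot\oplus(-te_c))\to0$ in $L^1_{\mathrm{loc}}$ as $t\to\infty$.

Now use induction on the number of groups. For one group the claim is unanimity. For more groups, apply Lemma~\ref{lem:merge} to $f=q_c$, with any two leaders and $y=-e_c$.

\medskip\noindent\emph{Step 2: All pairs are decided by the same rule.}
Let $\pi$ have exactly two leaders, $a$ and $b$. On $\Omega_\pi$ all other coordinates of $q$ vanish a.e. By \eqref{eq:curl}, $\partial_{i,c}q_a=0$ for $c\notin\{a,b\}$, and $(\partial_{i,a}+\partial_{i,b})q_a=0$. Since $\Omega_\pi$ is convex,
\[
q_a=\varphi_{ab}(w)\quad\text{a.e.\ on }\Omega_\pi,\qquad\text{where }w=(v_{i,a}-v_{i,b})_{i\in N}.
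\]
The function $\varphi_{ab}$ is the same for all such $\pi$. Indeed, all these regions contain the profiles at which everyone ranks $a$ and $b$ above the rest.

Let $c$ be a third alternative, $\chi$ a smooth, compactly supported probability density on $\R^n$, and $\eta>0$. Choose $\psi$ with three properties. The vector $w$ has density $\chi$. The differences $v_{i,b}-v_{i,c}$ are independent of $w$ and lie in $(-\eta,\eta)$. Every agent ranks all alternatives other than $a,b,c$ below $a$.

Apply \eqref{eq:rect} with $t_0=-\eta$ and $t_1=\eta$. Its left side is at most $2\eta$ in absolute value. At $t=-\eta$ everyone ranks $c$ below $b$, so for $s\ge0$,
\[
J_a(s,-\eta)=\int\varphi_{ab}(w+s\one)\chi(w)\,dw .
\]
At $t=\eta$ everyone ranks $b$ below $c$. So $J_a(s,\eta)$ is the same expression with $\varphi_{ac}$, except for an independent shift of each $w_i$ by at most $2\eta$. Letting $\eta\downarrow0$ gives
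\[
\int_0^S\!\!\int(\varphi_{ac}-\varphi_{ab})(w+s\one)\,\chi(w)\,dw\,ds=0\qquad\text{for all }S>0\text{ and all }\chi .
\]
Therefore $\varphi_{ab}=\varphi_{ac}$ a.e. Since $\varphi_{ba}(w)=1-\varphi_{ab}(-w)$, also $\varphi_{ba}=\varphi_{ca}$. As $m\ge3$, these equalities connect all ordered pairs. Call the common function $\varphi^\alpha$.

\medskip\noindent\emph{Step 3: The common rule depends only on signs.}
Let $\alpha$ and $\alpha'$ differ only in coordinate $(i,c)$. Take a grouping with two leaders, both different from $c$. By Step~1, $q_c=0$ a.e.\ on its region, and hence $P_{i,c}=0$ a.e.\ there, under both slope profiles. Lemma~\ref{lem:slope} gives $\varphi^\alpha=\varphi^{\alpha'}$. So $\varphi=\varphi^\alpha$ does not depend on $\alpha$.

By \eqref{eq:scale}, $\varphi(\rho w_i,w_{-i})=\varphi(w)$ a.e. Also, $\varphi$ is non-decreasing in $w_i$. It is therefore constant in $w_i$ on each open half-line. Thus $\varphi$ is a.e.\ a function of the signs of $w_1,\dots,w_n$.

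\medskip\noindent\emph{Step 4: Indirect utility is positively homogeneous.}
Fix $\alpha$ and $i$, and define
\[
f(v)=\rho^{-1}\bar V_i(\rho v_i,v_{-i})-\bar V_i(v)=\int_0^1v_i\cdot\big(q(\rho tv_i,v_{-i})-q(tv_i,v_{-i})\big)\,dt .
\]
This function is Borel and locally bounded. It is non-negative, because $\bar V_i$ is convex in $v_i$ and vanishes at $v_i=0$.

It also solves John's equation. For a pair of agents that includes $i$, this holds because $\nabla_{v_i}f=q(\rho v_i,v_{-i})-q(v)$ is curl-free. For a pair that does not include $i$, apply Lemma~\ref{lem:john} to the integrand, with agent $i$'s report held fixed.

We show that $f=0$ a.e.\ on every $\Omega_\pi$. With one group, this follows from unanimity. With two groups, it follows from Steps 2 and 3, since scaling $v_i$ preserves $\Omega_\pi$ and the signs of $w$. With three or more groups, use induction. Choose distinct leaders $a,b,d$, and let $y$ be minus the indicator vector of the group of $d$. For large $t$, the shift by $ty$ moves any compact subset of $\Omega_\pi$ into $\Omega_{\pi[a,d]}$, where $f$ vanishes a.e. So Lemma~\ref{lem:merge} applies. The grouping into singletons gives $f=0$ a.e.

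For almost every $v_{-i}$, continuity now gives $\bar V_i(\rho v_i)=\rho\bar V_i(v_i)$ for all $v_i$. The ratio $\bar V_i(tv_i)/t$ is non-decreasing in $t>0$, so it is constant. Thus $\bar V_i$ is convex and positively homogeneous. Its subgradients then satisfy
\begin{equation}\label{eq:nomoney}
v_i\cdot q(v_i,v_{-i})=\bar V_i(v_i)\ge v_i\cdot q(v_i',v_{-i})\qquad\text{for all }v_i,v_i'\text{ and almost every }v_{-i}.
\end{equation}

\medskip\noindent\emph{Step 5: Random dictatorship on $L_\rho$.}
Apply \eqref{eq:nomoney} to $v_i+\eta_iZ_i$ and $v_i'+\eta_iZ_i$, with the other agents' values also perturbed. Take expectations, and then the limits of Lemma~\ref{lem:reg}. This shows that $q^*(\cdot,\alpha)$ satisfies the inequality in Hylland's theorem at every profile. It is also unanimous, since unanimity concerns open sets. As $q=q^*$ a.e., formula \eqref{eq:rd} holds a.e. The weight $\lambda_i$ is the value of $\varphi$ on the orthant where only $w_i$ is positive, so it does not depend on $\alpha$.

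We remove the exceptional set one agent at a time. Suppose that, for fixed $v_{-i}$, formula \eqref{eq:rd} holds for almost every $v_i$. Put $r=\sum_{j\ne i}\lambda_je_{\fav(v_j)}$. Then
\begin{equation}\label{eq:rdv}
V_i(v_i)=\lambda_i\max v_i+r\cdot v_i+V_i(0).
\end{equation}
This function is differentiable wherever the favorite is unique, so \eqref{eq:rd} holds at all such $v_i$.

Now consider the statement: for all $v_{k+1},\dots,v_n$ with unique favorites, \eqref{eq:rd} holds for almost every $(v_1,\dots,v_k)$. It is true for $k=n$. By Fubini's theorem and the preceding paragraph, it passes from $k$ to $k-1$. The case $k=0$ is the first claim of the theorem.

\medskip\noindent\emph{Step 6: Other types.}
Assume IR in expectation and no subsidy, and use induction on the number of agents with types outside $L_\rho$. Let $i$ be such an agent at a profile $u$ with unique favorites. By induction, \eqref{eq:rd} holds whenever she reports a quasi-linear type with a unique favorite. So \eqref{eq:rdv} holds for her quasi-linear types. The two assumptions force $V_i(0)=0$, and hence these reports involve no payment.

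No quasi-linear type with values $x$ gains by reporting $u_i$. So $x\cdot(q(u)-r)-\lambda_i\max x$ is at most agent $i$'s expected payment at $u$, for every $x\in\R^A$. Scaling $x$ shows that $x\cdot(q(u)-r)\le\lambda_i\max x$ for all $x$. This means that $q(u)-r\in\lambda_i\Delta(A)$.

Payments are non-negative, so agent $i$'s expected utility at $u$ is at most
\[
v_i\cdot q(u)\le r\cdot v_i+\lambda_i\max v_i .
\]
She obtains the right side by reporting the quasi-linear type with values $v_i$. Truthfulness forces equality, and her favorite is unique. Hence $q(u)-r=\lambda_ie_{\fav(v_i)}$, which is \eqref{eq:rd}. \qed

\end{document}
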